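\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsthm,booktabs,dsfont,hyperref}
\newtheorem{lemma}{Lemma}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tp}{\intercal}
\newcommand{\bigO}{\mathcal{O}}

\begin{document}

\title{Polylogarithmic-depth photonic simulator for inhomogeneous quantum field dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Optical Time Algorithm (OTA) of D'Achille, G\"arttner, and Haas simulates free quantum fields with a circuit in which only one layer of phase shifters depends on time. On $N$ modes, it uses of order $N^2$ beam splitters in of order $N$ layers, and it requires a Hamiltonian with commuting field and momentum blocks. Here, we prove that locality alone allows for exponentially shallower circuits. For one-dimensional finite-range theories with commuting blocks, $\bigO(N\log^2N\log(N/\delta))$ beam splitters in $\bigO(\log^3N\log(N/\delta))$ layers reproduce the dynamics to precision $\delta$ at \textit{all} times. We assume neither translation invariance nor a minimal level spacing, and we use no ancillas. At the cost of further logarithms, the result extends to every positive-definite finite-range Hamiltonian, still with two squeezer layers and one time-dependent phase layer. The gate count is optimal up to logarithmic factors. In $d$ dimensions, it scales as $N^{2-1/d}$ up to logarithms. The layout, which couples non-adjacent modes, is the same for all theories of a given class.
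\end{abstract}

\maketitle

\section{Introduction}
The idea of studying quantum fields with controllable laboratory systems goes back to Unruh and Feynman~\cite{Unruh1981,Feynman1982}. Light is a natural carrier for bosonic fields, and programmable Gaussian devices have reached hundreds of modes~\cite{Madsen2022}. Their main obstacle is loss. Transmission decays exponentially with the number of optical layers, which eventually renders deep circuits classically simulable~\cite{GarciaPatron2019}. Circuit depth thus limits how closely a photonic simulator can approach the continuum.

Recently, D'Achille, G\"arttner, and Haas introduced the Optical Time Algorithm (OTA)~\cite{OTA}, which encodes a free theory in static interferometers and squeezers and confines time to one layer of phase shifters. Its interferometers are universal meshes~\cite{Reck1994,Clements2016}, so the gate count is quadratic and the depth is linear in the mode number $N$. The same scaling appears in the fermionic counterparts based on Givens rotations~\cite{Kivlichan2018} and algebraic compression~\cite{Kokcu2022}, see also~\cite{Gu2021}. Cheaper circuits are known for translation-invariant models, through the fast Fourier transform~\cite{Barak2007,Verstraete2009}, and for short times, through light-cone decompositions~\cite{Haah2018}. Neither route covers the long-time dynamics in a trap, a disordered medium, or a black-hole background. Short products of rotations have also been fitted to eigenbases numerically~\cite{LeMagoarou2018,Frerix2019}. To our knowledge, however, no subquadratic bound valid for arbitrary inhomogeneous chains and arbitrary times has been proven.

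Numerical linear algebra suggests that one can do better. Divide-and-conquer eigensolvers~\cite{Cuppen1981}, accelerated by multipole or hierarchical low-rank methods, apply the eigenvector matrix of a tridiagonal or rank-structured matrix in nearly linear time~\cite{GuEisenstat1995,Tygert2006,Vogel2016,OuXia2021}. These works are the closest to ours, but they do not provide interferometers, since their elementary steps are non-unitary and use additional memory. Moreover, the usual error bounds for the eigenvectors involve the inverse level spacing~\cite{Tygert2006}, which can be exponentially large in $N$. If one settles for diagonalizing a nearby matrix instead, the simulation error grows with time.

In this work, we overcome both obstacles and obtain what we call the \textit{hierarchical} OTA. We show that the normal-mode transformation of any local chain is close to a passive circuit of nearly linear size and polylogarithmic depth, whatever its spectrum. This gives an error bound that is uniform in time. We then remove the OTA's assumption of commuting blocks without adding squeezers or time-dependent elements, and we prove a lower bound that matches up to logarithms. The price is a finite precision, which enters logarithmically, and the use of beam splitters between non-adjacent modes.

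\textit{The paper is organized as follows}. Section~\ref{sec:Preliminaries} recalls the OTA and introduces the rank that governs our costs. We state the main result in Sec.~\ref{sec:Main}, apply it to several classes of field theories in Sec.~\ref{sec:Fields}, and address imperfections in Sec.~\ref{sec:Errors}. Section~\ref{sec:Discussion} concludes. The proofs are given in the appendices.

\textit{Notation}. We set $\hbar=1$ and print operators in bold. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_{\text{F}}$. Throughout, $N\ge2$ and $0<\delta<1$.

\section{Preliminaries}
\label{sec:Preliminaries}

\subsection{Gaussian dynamics}
We collect the lattice fields in $\boldsymbol r=(\boldsymbol\phi_1,\dots,\boldsymbol\phi_N,\boldsymbol\pi_1,\dots,\boldsymbol\pi_N)^\tp$ and consider $\boldsymbol H=\frac12\boldsymbol r^\tp H\boldsymbol r$. Unless stated otherwise, the real symmetric matrix $H$ is time-independent and positive definite, with extreme eigenvalues $\lambda_\pm$ and condition number $\kappa=\lambda_+/\lambda_-$. The fields evolve with the symplectic matrix
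\begin{equation}
S(t)=e^{\Omega Ht},\qquad \Omega=\begin{pmatrix}0&\mathds 1_N\\-\mathds 1_N&0\end{pmatrix}.
\end{equation}
Every symplectic $S$ obeys $S^{-1}=\Omega^\tp S^\tp\Omega$, so that $\|S^{-1}\|=\|S\|\ge1$. Energy conservation implies $\|S(t)\|\le\sqrt\kappa$.

Any real $2N\times2N$ matrix $M$ acts on $\xi=\phi+i\pi$ as $\xi\mapsto M_+\xi+M_-\xi^*$. After the corresponding unitary change of basis,
\begin{equation}
M\simeq\begin{pmatrix}M_+&M_-\\M_-^*&M_+^*\end{pmatrix},\qquad i\Omega\simeq\begin{pmatrix}\mathds 1_N&0\\0&-\mathds 1_N\end{pmatrix}.
\label{eq:Complex}
\end{equation}
Passive, i.e., orthogonal and symplectic, matrices have $M_-=0$ and unitary $M_+$. We identify them with $M_+$.

\subsection{Optical elements and the OTA}
Phase shifters and squeezers act on single modes as $S_{\text{PS}}(\varphi)=e^{\varphi\Omega}$ and $S_{\text{Sq}}(z)=\diag(e^{-z},e^{z})$. Vector arguments denote layers of such elements. By a beam splitter we mean an arbitrary $U(2)$ element, phases included, acting on any two modes. A \textit{layout} fixes which pairs of modes meet in which layer. We denote its number of beam splitters by $n_{\text{BS}}$ and its depth by $n_{\text D}$. Any $n$-mode unitary is realized by a mesh with $\bigO(n^2)$ beam splitters and depth $\bigO(n)$~\cite{Clements2016}. Any permutation is realized by a Bene\v{s} network with $\bigO(n\log n)$ beam splitters and depth $\bigO(\log n)$~\cite{Chang1997}.

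Williamson's theorem~\cite{Williamson1936} provides a symplectic $S_{\text{SD}}$ with $H=S_{\text{SD}}^\tp(D\oplus D)S_{\text{SD}}$, where $D=\diag(d_1,\dots,d_N)$ contains the normal-mode frequencies. Hence,
\begin{equation}
S(t)=S_{\text{SD}}^{-1}\,S_{\text{PS}}(\varphi(t))\,S_{\text{SD}},\qquad\varphi_j(t)=t\,d_j .
\label{eq:Williamson}
\end{equation}
If $H=H^\phi\oplus H^\pi$ with $[H^\phi,H^\pi]=0$, this becomes the OTA~\cite{OTA},
\begin{equation}
S(t)=S_{\text I}\,S_{\text{Sq}}^{-1}(z)\,S_{\text{PS}}(\varphi(t))\,S_{\text{Sq}}(z)\,S_{\text I}^{-1}.
\label{eq:OTA}
\end{equation}
Here, $S_{\text I}=Q\oplus Q$ for any real orthonormal joint eigenbasis $Q$ of the two blocks. Their eigenvalues give $d_j^2=\lambda_j^\phi\lambda_j^\pi$ and $z_j=-\frac14\ln(\lambda_j^\phi/\lambda_j^\pi)$.

\subsection{Coupling rank}
We cut the interval $\{1,\dots,N\}$ into two halves whose sizes differ by at most one, and repeat until single modes remain. This takes $\lceil\log_2N\rceil<N$ levels. We call the resulting intervals \textit{cells}. Given matrices $X_v$ attached to the cells, we write $X_v^0=X_{v'}\oplus X_{v''}$, where $v'$ and $v''$ are the halves of $v$. The label is omitted for the full lattice.

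Let $H_v$ be the restriction of $H$ to the modes in $v$. We say that $H$ has \textit{coupling rank} $\nu\ge1$ if
\begin{equation}
\rank(H_v-H_v^0)\le\nu
\label{eq:Rank}
\end{equation}
for all cells with at least two modes. For a chain with couplings of range $b$, open or periodic, the difference involves at most $4b$ modes. Thus, $\nu=8b$ is admissible however the couplings vary in space.

\section{Hierarchical optical time algorithm}
\label{sec:Main}

\subsection{Main result}

\subsubsection{Commuting blocks}
Let $H=H^\phi\oplus H^\pi$ have commuting blocks and coupling rank $\nu$. We prove in App.~\ref{app:Commuting} that there is an interferometer $\tilde S_{\text I}$ on the same $N$ modes for which
\begin{equation}
\tilde S(t)=\tilde S_{\text I}\,S_{\text{Sq}}^{-1}(z)\,S_{\text{PS}}(\varphi(t))\,S_{\text{Sq}}(z)\,\tilde S_{\text I}^{-1}
\label{eq:HOTA}
\end{equation}
satisfies
\begin{subequations}
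\label{eq:Main1}
\begin{align}
&\|\tilde S(t)-S(t)\|\le\delta\,\|S(t)\|\quad\text{for all }t\in\mathbb R,\label{eq:Error1}\\
&n_{\text{BS}}=\bigO\big(\nu N\log^2N\,\log(N/\delta)\big),\label{eq:Size1}\\
&n_{\text D}=\bigO\big(\nu\log^3N\,\log(N/\delta)\big).\label{eq:Depth1}
\end{align}
\end{subequations}
The phases and squeezers are those of Eq.~\eqref{eq:OTA}. The implied constants are universal, and the layout depends only on $N$, $\nu$, and $\delta$. In particular, the cost is independent of the simulation time, the mass gap, and the level spacings.

\subsubsection{General Hamiltonians}
Now let $H>0$ be arbitrary, with coupling rank $\nu$. It may have non-commuting blocks and terms mixing $\boldsymbol\phi$ with $\boldsymbol\pi$. We prove in App.~\ref{app:General} that there are two static interferometers and one static squeezer layer for which
\begin{equation}
\begin{split}
\tilde S(t)&=\tilde S_{\text{SD}}^{-1}\,S_{\text{PS}}(\varphi(t))\,\tilde S_{\text{SD}},\\
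\tilde S_{\text{SD}}&=\tilde S_{\text I,2}\,S_{\text{Sq}}(z)\,\tilde S_{\text I,1}
\end{split}
\label{eq:GeneralHOTA}
\end{equation}
satisfies, with $\Lambda=\log(N\kappa/\delta)$ and universal constants,
\begin{subequations}
\label{eq:Main2}
\begin{align}
&\|\tilde S(t)-S(t)\|\le\delta\quad\text{for all }t\in\mathbb R,\label{eq:Error2}\\
&n_{\text{BS}}=\bigO(\nu N\Lambda^5),\qquad n_{\text D}=\bigO(\nu\Lambda^6),\label{eq:Cost2}\\
&|z_j|\le\tfrac14\ln\kappa+\delta .\label{eq:Squeezing2}
\end{align}
\end{subequations}
The phases are $\varphi_j(t)=t\,d_j$, and the layout depends only on $N$, $\nu$, $\kappa$, and $\delta$. Like the OTA, the circuit contains $2N$ squeezers and $N$ time-dependent phases. The form~\eqref{eq:GeneralHOTA} by itself follows from the Bloch-Messiah decomposition~\cite{Braunstein2005} of $S_{\text{SD}}$. What is new is its cost, see Tab.~\ref{tab:Costs}.

\begin{table}[b]
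\centering
\begin{tabular}{lll}
\toprule
Circuit & $n_{\text{BS}}$ & $n_{\text D}$\\
\midrule
OTA~\cite{OTA}, commuting & $N^2$ & $N$\\
Eq.~\eqref{eq:HOTA}, $d=1$ & $N\log^3N$ & $\log^4N$\\
Eq.~\eqref{eq:GeneralHOTA}, $d=1$ & $N\log^5N$ & $\log^6N$\\
Eq.~\eqref{eq:HOTA}, any $d$ & $N^{2-1/d}\log^3N$ & $N^{1-1/d}\log^4N$\\
Eq.~\eqref{eq:GeneralHOTA}, any $d$ & $N^{2-1/d}\log^5N$ & $N^{1-1/d}\log^6N$\\
\bottomrule
\end{tabular}
\caption{Asymptotic costs for finite-range theories in $d$ spatial dimensions when $1/\delta$ and $\kappa$ grow at most polynomially in $N$.}
\label{tab:Costs}
\end{table}

\subsubsection{Structure of the circuit}
The construction has a simple physical picture. Following Cuppen~\cite{Cuppen1981}, suppose that both halves of a cell are already diagonalized. The coupling between them then acts as an impurity with $\nu$ channels. Such an impurity can mix modes of nearby frequencies strongly. However, a well-separated frequency window exchanges amplitude with the rest of the spectrum only through a few collective modes. We show that every spectrum contains a complete hierarchy of such windows. Inside each small window, small meshes separate the collective modes from all others, which are mapped to their final form and leave the computation. We then merge windows and repeat. The number of windows decreases geometrically, so that $\bigO(\log N)$ rounds suffice for each of the $\bigO(\log N)$ levels of cells.

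For generic spectra, the circuit parameters follow from polynomially many eigenvalue and singular value decompositions. Degenerate spectra are obtained as limits.

\subsection{Optimality}
Consider the free Bose gas between hard walls, for which $H^\phi=H^\pi$ is tridiagonal with constant entries and $\nu=4$. Let $M(t)$ be \textit{any} layer of single-mode Gaussian gates. If a circuit $\tilde S_{\text I}M(t)\tilde S_{\text I}^{-1}$ on $N\ge256$ modes satisfies Eq.~\eqref{eq:Error1} with $\delta\le1/2$, then its static interferometer obeys
\begin{equation}
n_{\text{BS}}\ge\tfrac1{16}N\log_2N,\qquad n_{\text D}\ge\tfrac18\log_2N .
\label{eq:Lower}
\end{equation}
We derive this in App.~\ref{app:Lower} by combining a time average with Ailon's entropy argument~\cite{Ailon2013}. For chains, Eq.~\eqref{eq:Size1} is therefore optimal within the OTA architecture up to a factor $\log N\log(N/\delta)$.

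Non-adjacent beam splitters cannot be avoided, since a line of nearest-neighbor elements needs $N-1$ layers to connect its two ends.

\section{Simulating quantum fields}
\label{sec:Fields}

\subsection{Curved spacetimes and trapped gases}
A massive scalar on a static $(1+1)$-dimensional spacetime with conformal factor $f_j>0$ and lattice spacing $\epsilon$ is described by~\cite{OTA}
\begin{equation}
\boldsymbol H_{\text{CS}}=\frac1{2\epsilon}\sum_j\big[\boldsymbol\pi_j^2+(\boldsymbol\phi_{j+1}-\boldsymbol\phi_j)^2+\epsilon^2m^2f_j\boldsymbol\phi_j^2\big].
\end{equation}
The blocks commute and $\nu=4$ for every profile $f_j$. Hence, Eq.~\eqref{eq:Main1} covers the Rindler, Schwarzschild, and static (anti-)de Sitter backgrounds of Ref.~\cite{OTA}, none of which is diagonalized by a Fourier transform. It also covers the Bose gas in an arbitrary positive potential, including a disordered one, with $\nu=8$. One layout serves all of these theories.

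\subsection{Flowing media}
A stationary flow with velocity $u_j$, as in Unruh's acoustic metric~\cite{Unruh1981}, leads to
\begin{equation}
\boldsymbol H_{\text F}=\boldsymbol H_{\text{CS}}-\frac1{2\epsilon}\sum_ju_j\{\boldsymbol\pi_j,\boldsymbol\phi_{j+1}-\boldsymbol\phi_j\},
\end{equation}
which lies outside the scope of Eq.~\eqref{eq:OTA}. For subsonic flows, $|u_j|\le u<1$, we have $(1-u)H_{\text{CS}}\le H_{\text F}\le(1+u)H_{\text{CS}}$. Thus, Eq.~\eqref{eq:Main2} applies with $\nu=8$. For $f_j=1$,
\begin{equation}
\kappa\le\frac{1+u}{1-u}\,\frac{4+\epsilon^2m^2}{\min(1,\epsilon^2m^2)},
\end{equation}
so the depth remains polylogarithmic in the continuum limit $\epsilon\propto1/N$.

\subsection{Higher dimensions}
We label the sites of a $d$-dimensional hypercubic lattice lexicographically. Finite-range couplings then connect labels that differ by at most $b=\bigO(N^{1-1/d})$ modulo $N$. Setting $\nu=8b$ gives the last two rows of Tab.~\ref{tab:Costs}.

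For an $\tilde N\times\tilde N$ lattice, nearest-neighbor elements suffice. Our layouts consist of $\bigO(\log^2N)$ stages, each a permutation followed by meshes on consecutive modes. The meshes can be placed along a path that snakes through the grid, and any permutation takes $\bigO(\tilde N)$ layers of nearest-neighbor swaps~\cite{Alon1994}. Up to logarithms, arbitrarily long times thus require only the depth $\tilde N$ needed to cross the lattice once.

\subsection{Non-local theories}
The fractional Laplacian $(-\partial_x^2)^{\alpha/2}$ with $0<\alpha<2$ couples all modes. Nevertheless, its coupling blocks are close to low-rank matrices, a property of power laws used for Trotter steps in Ref.~\cite{Low2023}. We show in App.~\ref{app:LongRange} that, for any positive mass profile and all $|t|\le t_{\max}$, the dynamics is reproduced to precision $\delta$ by a Hamiltonian with commuting blocks and
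\begin{equation}
\nu=\bigO\big(\log N\,\log[N\kappa(1+t_{\max}\|H\|)/\delta]\big).
\label{eq:LongRange}
\end{equation}
Equation~\eqref{eq:Main1} again gives polylogarithmic depth, now with a logarithmic dependence on $t_{\max}$.

\subsection{Zero modes and time dependence}
Suppose that $H^\phi(t)$ and $H^\pi(t)$ are functions of one real symmetric finite-range matrix, as for massless fields or cosmological expansion. Then $S(t)=S_{\text I}M(t)S_{\text I}^{-1}$ with a single-mode layer $M(t)$, and the proof of Eq.~\eqref{eq:Main1} applies unchanged to $\tilde S_{\text I}M(t)\tilde S_{\text I}^{-1}$. However, $M(t)$ must solve the single-mode equations of motion, and here we differ from Ref.~\cite{OTA} on two points. A massless zero mode undergoes the shear $\phi\mapsto\phi+t\pi/\epsilon$ rather than the identity. Also, fixed eigenvectors do not remove time ordering, since $\boldsymbol\pi^2+\omega^2\boldsymbol\phi^2$ does not commute with itself at different $\omega^2$.

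\section{Error analysis}
\label{sec:Errors}

\subsection{Finite precision}
Both error bounds imply $\|S^{-1}(t)\tilde S(t)\|\le1+\kappa\delta$. The Bloch-Messiah squeezing parameters $\zeta_j$ of this matrix therefore obey $|\zeta_j|\le\kappa\delta$. For a vacuum input, the fidelity between the simulated and the exact state is
\begin{equation}
F(t)=\prod_j\frac1{\cosh\zeta_j}\ge e^{-N\kappa^2\delta^2/2}
\end{equation}
at all times. Since $\delta$ enters the cost logarithmically, a many-body fidelity close to one is compatible with Tab.~\ref{tab:Costs}.

\subsection{Noise and photon loss}
If every layer of an interferometer deviates from its target by at most $\Delta$ in norm, the interferometer deviates by at most $n_{\text D}\Delta$. If every layer transmits a fraction $\mathcal T$ of the light in each mode, the overall transmission is $\mathcal T^{n_{\text D}}$. Keeping the latter fixed requires $1-\mathcal T\sim1/N$ for a universal mesh. For a chain simulated with Eq.~\eqref{eq:HOTA}, $1-\mathcal T\sim1/\log^4N$ suffices.

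This comparison neglects loss in the connections between distant modes. It is also asymptotic. The constants in our proofs are large, and we claim no advantage at the mode numbers of present devices.

\section{Discussion}
\label{sec:Discussion}
We showed that the quadratic size and linear depth of the OTA are not intrinsic to free field dynamics. Every positive-definite local theory in one dimension can be simulated at all times by a circuit of nearly linear size and polylogarithmic depth. The circuit keeps the features that make the OTA configurable, namely a theory-independent layout and a single time-dependent phase layer. The central step, Lemma~\ref{lem:Eigenbasis}, concerns only Hermitian matrices and thus also yields Givens-rotation networks for inhomogeneous fermionic hopping models.

Three questions remain open. First, it is unclear whether the lower bound~\eqref{eq:Lower} can be attained. Second, we do not know whether nearly linear size is possible for $d\ge2$. Third, our results are purely analytical. A compiler based on the actual singular values, rather than on worst-case bounds, would determine the mode number at which the hierarchical circuit overtakes a universal mesh.

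\appendix

\section{Proofs}
We call a matrix \textit{$(k,\eta)$-compressible} if it lies within operator-norm distance $\eta$ of a matrix of rank at most $k$. Submatrices inherit this property. Both parameters add under sums, and multiplication by a matrix $M$ replaces $\eta$ by $\|M\|\eta$.

\subsection{Frequency windows}
We use the following result of Beckermann and Townsend (Theorem~2.1 and Corollary~3.2 of Ref.~\cite{BT2017}, with the M\"obius invariance of Zolotarev numbers). Let $A$ and $B$ be Hermitian with $\rank(AX-XB)\le\nu$. Suppose that a M\"obius map sends one of the two spectra into $[-b,-a]$ and the other into $[a,b]$, where $0<a\le b$. Then, for $0<\eta<1$, the matrix $X$ is $(k,\eta\|X\|)$-compressible with
\begin{equation}
k=\nu\big\lceil\ln(4b/a)\ln(4/\eta)/\pi^2\big\rceil .
\label{eq:BT}
\end{equation}

An \textit{index tree} of an $n\times n$ matrix is a tree of maximum degree at most three in which each of the $2n$ row and column indices is assigned to a vertex, with at most two indices per vertex. Deleting an edge splits the indices into two sides. The two \textit{cross blocks} of this edge are the submatrices with rows on one side and columns on the other.

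\begin{lemma}
\label{lem:Tree}
Let $n\le N$, and let $E$ and $E'$ be real diagonal $n\times n$ matrices, each with distinct entries. If $\rank(EX-XE')\le\nu$, then $X$ has an index tree whose cross blocks are all $(\nu p,\eta\|X\|)$-compressible, where
\begin{equation}
p=\big\lceil2\ln(12N)\ln(4/\eta)/\pi^2\big\rceil .
\label{eq:p}
\end{equation}
\end{lemma}

\begin{proof}
Place row $i$ at the point $E_{ii}$ and column $j$ at $E'_{jj}$. This gives at most $2N$ points on the real line, each carrying at most two indices. Split this set at a largest gap between consecutive points, and continue recursively until single points remain. The resulting clusters form a binary tree, known as the single-linkage tree, with the indices at its leaves. Each edge separates one cluster from all other points.

Consider a cluster of diameter $2\rho>0$. Each gap adjacent to it was a largest gap of some cluster containing it. It is therefore at least as large as every gap inside the cluster, and hence at least $2\rho/(2N)$. After shifting and rescaling, the cluster lies in $[-1,1]$, while all other points obey $|x|\ge s=1+1/N$. The same can be arranged for a single point.

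The map $x\mapsto(x-\sqrt s)/(x+\sqrt s)$ sends these two sets into $[-b,-a]$ and $[a,b]$, with $b=1/a=(\sqrt s+1)/(\sqrt s-1)$. Since $s\le2$,
\begin{equation}
4b/a=4N^2(\sqrt s+1)^4\le(12N)^2 .
\end{equation}
As $E$ and $E'$ are diagonal, each cross block inherits the rank condition, and Eq.~\eqref{eq:BT} applies.
\end{proof}

Note that $p$ does not depend on the distances between the points. This is why no level spacing enters our results.

\subsection{From compressible blocks to beam splitters}
Related elimination schemes are used for hierarchical linear systems~\cite{Chandrasekaran2006}, for unitaries with exact rank structure~\cite{Delvaux2008}, and for Gaussian states~\cite{Fishman2015}. We need a version that tolerates unbalanced trees and approximate ranks, and whose output is exactly unitary and shallow.

\begin{lemma}
\label{lem:Circuit}
Let $U$ be an $n\times n$ unitary with an index tree whose cross blocks are all $(k,\eta)$-compressible, where $k\ge1$ and $(6n)^5\eta<1$. Then there is a passive circuit $\tilde U$ with $\|\tilde U-U\|\le(6n)^5\eta$ and
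\begin{equation}
\begin{split}
n_{\textup{BS}}&=\bigO(nk+n\log^2n),\\
n_{\textup D}&=\bigO(k\log n+\log^2n).
\end{split}
\end{equation}
Its layout depends only on $n$ and $k$.
\end{lemma}

We set $K=3k$. If $n\le4K$, a single mesh suffices, so we assume $n>4K$. The proof has three steps.

\subsubsection{Contracting the tree}
We contract the tree in the manner of Frederickson's topology trees~\cite{Frederickson1997}. Call an edge \textit{good} if one of its endpoints has degree at most two. Contracting disjoint good edges keeps all degrees at most three. Such a tree with $m\ge2$ vertices has two more leaves than vertices of degree three, so there are at most $m/2-1$ of the latter. They span at most $m/2-1$ edges, which leaves at least $m/2$ good edges. Each good edge touches at most three other edges. A greedy choice thus yields at least $m/8$ disjoint good edges.

We first contract good edges, one at a time, as long as the merged vertex carries at most $K$ indices. When this is no longer possible, let $m_0$ vertices remain. Then at least $m_0/8$ disjoint edges carry more than $K$ indices each, so that $m_0<16n/K<6n$. From now on, each round contracts a set of disjoint good edges as above. After round $j$, there are $m_j\le(7/8)^jm_0$ vertices. A single vertex remains after $J\le\log_{8/7}(6n)$ rounds.

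Each vertex represents a connected \textit{piece} $\mathcal X$ of the original tree with at most three outgoing edges. Let $U[\mathcal X^c,\mathcal X]$ denote the block with rows outside and columns inside $\mathcal X$. It consists of at most three submatrices of cross blocks and is therefore $(K,3\eta)$-compressible. The same holds for $U[\mathcal X,\mathcal X^c]$.

Moreover, the rows in $\mathcal X$ outnumber its columns by at most $K$. Indeed, an excess $s$ gives an $s$-dimensional space of row vectors annihilated by $U[\mathcal X,\mathcal X]$. By unitarity, $U[\mathcal X,\mathcal X^c]$ then has $s$ singular values equal to one, and $3\eta<1$ forces $s\le K$.

\subsubsection{Retiring modes}
We construct orthonormal input vectors $a_i$ and orthonormal output vectors $b_i$ with $Ua_i\approx b_i$. Each such \textit{retired} pair belongs to one piece, with $a_i$ supported on its columns and $b_i$ on its rows. We define
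\begin{equation}
e_{\mathcal X}^2=\sum_{i\in\mathcal X}\|Ua_i-b_i\|^2,\qquad e^2=\sum_{\mathcal X}e_{\mathcal X}^2 .
\end{equation}
The \textit{active inputs} of $\mathcal X$ are the vectors supported on its columns and orthogonal to its $a_i$. The \textit{active outputs} are defined likewise. Initially, no pair is retired.

For $j=0,\dots,J$, we treat each of the $m_j$ pieces as follows. Write $U[\mathcal X^c,\mathcal X]=Y+F$ with $\rank Y\le K$ and $\|F\|\le3\eta$. Let the columns of $V$ be an orthonormal basis of the active inputs in $\ker Y$, and let $w$ be their number. Let $M$ be the projection of $UV$ onto the active outputs. The remainder $UV-M$ has components outside $\mathcal X$ and along the retired $b_i$ of $\mathcal X$. Since $a_i^\dagger V=0$, we have $b_i^\dagger UV=(b_i-Ua_i)^\dagger UV$, and thus
\begin{equation}
\|UV-M\|_{\text F}^2\le9\eta^2w+e_{\mathcal X}^2 .
\label{eq:Leak}
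\end{equation}
If the right-hand side is below one, $M$ has full column rank. Its polar factor $\hat M=M(M^\dagger M)^{-1/2}$ is an isometry into the active outputs. It is also the isometry closest to $M$ in Frobenius norm~\cite{Higham2008}, so $\|M-\hat M\|_{\text F}\le\|M-UV\|_{\text F}$. As $UV-M$ is orthogonal to the active outputs,
\begin{equation}
\|UV-\hat M\|_{\text F}^2\le2(9\eta^2w+e_{\mathcal X}^2).
\end{equation}
We retire the columns of $V$ and $\hat M$ as $w$ new pairs.

Summing over the pieces, each round replaces $e^2$ by at most $3e^2+18n\eta^2$. Using $\log_{8/7}3<8.3$ and $n>12$, we find throughout the $J+1$ rounds
\begin{equation}
e^2\le27n\eta^2\,3^J\le(6n)^{10}\eta^2<1 .
\label{eq:TotalError}
\end{equation}
The right-hand side of Eq.~\eqref{eq:Leak} never exceeds this bound, which justifies every step by induction.

After its step, a piece has at most $K$ active input dimensions and, by the bound on the excess of rows, at most $2K$ active output dimensions. Since pieces merge in pairs, no step involves more than $4K$ active dimensions on either side. In the last round, $\mathcal X^c$ is empty and all remaining inputs are retired. The $a_i$ and the $b_i$ then form two orthonormal bases.

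\subsubsection{Layout}
We store the retired and active inputs as the columns of a unitary $\mathcal A$, and the outputs in a unitary $\mathcal B$. Both start as the identity. Each step multiplies them from the right by unitaries acting on at most $4K$ columns, and the steps of one round act on disjoint columns. At the end, $\|U\mathcal A-\mathcal B\Pi\|_{\text F}=e$ for the permutation $\Pi$ that matches the pairs. Hence, $\tilde U=\mathcal B\Pi\mathcal A^\dagger$ has the claimed precision.

Let a \textit{stage} be a Bene\v{s} network followed by up to $\lfloor n/(4K)\rfloor\ge n/(8K)$ parallel meshes, each on $4K$ consecutive modes. For round $j$, we reserve $\lfloor(7/8)^j16n/K\rfloor$ meshes, which fit into $\bigO(1)$ stages. Unused elements are set to the identity, and a final network restores the mode order. Thus, $\mathcal A$ and $\mathcal B$ each require $\bigO(\log n)$ stages with $\bigO(n/K)$ meshes in total. Each mesh has $\bigO(K^2)$ beam splitters and depth $\bigO(K)$. This proves Lemma~\ref{lem:Circuit}.\hfill$\square$

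\subsection{Proof of Eq.~\eqref{eq:Main1}}
\label{app:Commuting}

\begin{lemma}
\label{lem:Eigenbasis}
Let $A_v$ be Hermitian matrices on the cells with $\rank(A_v-A_v^0)\le\nu$. Then $A$ has an exact orthonormal eigenbasis $Q$, real if all $A_v$ are real, that lies within distance $\delta$ of a passive circuit obeying Eqs.~\eqref{eq:Size1} and~\eqref{eq:Depth1}. The layout depends only on $N$, $\nu$, and $\delta$.
\end{lemma}

\begin{proof}
Assume first that every $A_v$ and every $A_v^0$ has a simple spectrum. Write $A_v=Q_vE_vQ_v^\dagger$ with diagonal $E_v$, where $Q_v=1$ for single modes and $Q_v$ is real if $A_v$ is. The unitary $U_v=(Q_v^0)^\dagger Q_v$ satisfies
\begin{equation}
E_v^0U_v-U_vE_v=-(Q_v^0)^\dagger(A_v-A_v^0)Q_v ,
\end{equation}
which has rank at most $\nu$. We apply Lemmas~\ref{lem:Tree} and~\ref{lem:Circuit} with $\eta=\delta/(6N)^6$ and $k=\nu p$, where $p$ is of order $\log N\log(N/\delta)$. Iterating $Q_v=Q_v^0U_v$ expresses $Q$ as a product of $\lceil\log_2N\rceil$ block-diagonal unitaries, one per level. Each level costs $\bigO(Nk)$ beam splitters and $\bigO(k\log N)$ layers, and it contributes an error of at most $(6N)^5\eta$. Summing over the levels gives the claim.

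In general, let $\Xi=\diag(1,\dots,N)$ and replace $A_v$ by $A_v+\tau\Xi_v$, where $\Xi_v$ is the restriction of $\Xi$. This leaves $A_v-A_v^0$ unchanged. The discriminants of the characteristic polynomials of $A_v+\tau\Xi_v$ and $A_v^0+\tau\Xi_v$ are polynomials in $\tau$ that do not vanish for large $\tau$. All spectra are therefore simple along a sequence $\tau\to0$. The layout is the same for all $\tau$, and both its parameters and $Q$ range over compact sets. A convergent subsequence yields an eigenbasis of $A$ and a circuit within distance $\delta$ of it.
\end{proof}

For commuting blocks, choose $c\in\mathbb R$ such that distinct pairs $(\lambda_j^\phi,\lambda_j^\pi)$ give distinct values $\lambda_j^\phi+c\lambda_j^\pi$. Every eigenbasis of $A=H^\phi+cH^\pi$ is then a joint eigenbasis. The restrictions of $A$ obey $\rank(A_v-A_v^0)\le\rank(H_v-H_v^0)\le\nu$. Lemma~\ref{lem:Eigenbasis} provides a circuit with $\|\tilde S_{\text I}-S_{\text I}\|\le\delta/2$. The three central layers of Eq.~\eqref{eq:OTA} together have norm $\|S(t)\|$, so replacing the two interferometers gives Eq.~\eqref{eq:Error1}.\hfill$\square$

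\subsection{Proof of Eq.~\eqref{eq:Main2}}
\label{app:General}
For every cell, we write $H_v=S_v^\tp(D_v\oplus D_v)S_v$ and use the polar decomposition
\begin{equation}
S_v=W_vP_v,\qquad P_v=G_v^{1/2},\qquad G_v=S_v^\tp S_v ,
\end{equation}
where $W_v$ is passive and $P_v$ is positive and symplectic. We compile $W$ and $P$ separately. Until the last step, we assume that each $D_v$ and each $D_v^0$ has distinct entries. We fix
\begin{equation}
\eta=\frac{\delta}{6(6N)^6\kappa^2},\qquad q=\Big\lceil\frac{\ln(4\kappa)\ln(4/\eta)}{\pi^2}\Big\rceil,
\end{equation}
and take $p$ from Eq.~\eqref{eq:p}. Both $p$ and $q$ are $\bigO(\Lambda^2)$.

\subsubsection{Norm bounds}
The spectrum of $H_v$ lies in $[\lambda_-,\lambda_+]$. So do the entries of $D_v$, which are the positive eigenvalues of $H_v^{1/2}i\Omega H_v^{1/2}$. Further,
\begin{equation}
G_vH_v^{-1}G_v=S_v^\tp(D_v\oplus D_v)^{-1}S_v=\Omega^\tp H_v^{-1}\Omega
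\end{equation}
implies $G_v^2/\lambda_+\le\mathds 1/\lambda_-$. Hence, $S_v$, $P_v$, and their inverses have norm at most $\kappa^{1/4}$.

\subsubsection{Joining two cells}
The symplectic matrix $T=S_v(S_v^0)^{-1}$ has norm at most $\kappa^{1/2}$ and obeys
\begin{equation}
\begin{split}
&\Omega(D_v\oplus D_v)T-T\Omega(D_v^0\oplus D_v^0)\\
&\qquad=S_v\Omega(H_v-H_v^0)(S_v^0)^{-1}.
\end{split}
\end{equation}
In the basis~\eqref{eq:Complex}, this gives
\begin{subequations}
\begin{align}
\rank(D_vT_+-T_+D_v^0)&\le\nu,\label{eq:Tplus}\\
\rank(D_vT_-+T_-D_v^0)&\le\nu.\label{eq:Tminus}
\end{align}
\end{subequations}
In Eq.~\eqref{eq:Tminus}, the spectra of $D_v$ and $-D_v^0$ lie in $\pm[\lambda_-,\lambda_+]$. By Eq.~\eqref{eq:BT}, $T_-$ is $(\nu q,\kappa^{1/2}\eta)$-compressible. Physically, joining two cells squeezes only a few modes appreciably.

Since $(T^{-1})^\tp=\Omega^\tp T\Omega$, we have
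\begin{equation}
G_v-G_v^0=S_v^\tp\,(T-\Omega^\tp T\Omega)\,S_v^0 .
\end{equation}
In the basis~\eqref{eq:Complex}, the bracket contains only the blocks $2T_-$ and $2T_-^*$. Therefore,
\begin{equation}
G_v-G_v^0\ \text{ is }(2\nu q,2\kappa\eta)\text{-compressible}.
\label{eq:G}
\end{equation}

Next, $Y=P_v-P_v^0$ solves $P_vY+YP_v^0=G_v-G_v^0$. We split the right-hand side as $R+F$ by a truncated singular value decomposition, so that $\rank R\le2\nu q$, $\|R\|\le\kappa^{1/2}$, and $\|F\|\le2\kappa\eta$. Accordingly, $Y=Y_R+Y_F$, where
\begin{equation}
Y_F=\int_0^\infty\mathrm ds\;e^{-sP_v}Fe^{-sP_v^0},
\end{equation}
and likewise for $Y_R$. This formula gives $\|Y_F\|\le\kappa^{5/4}\eta$ and $\|Y_R\|\le\kappa^{3/4}$. The spectra of $P_v$ and $P_v^0$ lie in $[\kappa^{-1/4},\kappa^{1/4}]$, so Eq.~\eqref{eq:BT} applies to $P_vY_R+Y_RP_v^0=R$. We conclude that $Y$ is $(2\nu q^2,2\kappa^{5/4}\eta)$-compressible.

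\subsubsection{The passive factor}
From $T=W_vP_v(S_v^0)^{-1}$ and $S_v^0=W_v^0P_v^0$, we obtain
\begin{equation}
W_v(W_v^0)^\tp=T-W_vY(S_v^0)^{-1}.
\end{equation}
The unitary representing the left-hand side thus differs from $T_+$ by a $(2\nu q^2,2\kappa^{3/2}\eta)$-compressible matrix. We apply Lemma~\ref{lem:Tree} to Eq.~\eqref{eq:Tplus}. In the resulting index tree, all cross blocks of this unitary are $(k,3\kappa^{3/2}\eta)$-compressible, with $k=\nu p+2\nu q^2=\bigO(\nu\Lambda^4)$.

We now use Lemma~\ref{lem:Circuit} in every cell and multiply over the levels, noting that $W_v$ is a phase shift for a single mode. This gives a circuit $\tilde W$ with
\begin{equation}
\|\tilde W-W\|\le(6N)^6\kappa^{3/2}\eta ,
\label{eq:W}
\end{equation}
which has $\bigO(Nk\log N)=\bigO(\nu N\Lambda^5)$ beam splitters and depth $\bigO(k\log^2N)=\bigO(\nu\Lambda^6)$.

\subsubsection{A single squeezer layer}
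The matrices $Z_v=(G_v)_-$ are complex symmetric. By Eq.~\eqref{eq:G} and symmetrization, $Z_v-Z_v^0$ lies within $2\kappa\eta$ of a complex symmetric matrix $R_v$ of rank at most $4\nu q$. We define $\tilde Z_v=\tilde Z_v^0+R_v$ recursively, starting from $\tilde Z_{\{j\}}=Z_{\{j\}}+\tau j$. By the discriminant argument of Lemma~\ref{lem:Eigenbasis}, we can choose a small $\tau>0$ such that $\tilde Z^\dagger\tilde Z$ has a simple spectrum. Summing the errors over fewer than $N$ levels, we may also assume
\begin{equation}
\|\tilde Z-Z\|\le2N\kappa\eta .
\end{equation}

The Hermitian matrices $A_v=\tilde Z_v^\dagger\tilde Z_v$ obey $A_v-A_v^0=\tilde Z_v^\dagger R_v+R_v^\dagger\tilde Z_v^0$, which has rank at most $8\nu q$. Lemma~\ref{lem:Eigenbasis} thus compiles an eigenbasis $Q$ of $A$ to precision $\eta$, with $\bigO(\nu N\Lambda^5)$ beam splitters and depth $\bigO(\nu\Lambda^6)$.

The matrix $B=Q^\tp\tilde ZQ$ is symmetric, and $B^\dagger B=Q^\dagger AQ$ is real and diagonal with distinct entries. Hence, $BB^\dagger=(B^\dagger B)^*=B^\dagger B$. It follows that $B$ commutes with $B^\dagger B$ and is itself diagonal. After absorbing one layer of phases into $Q$, its entries $B_{jj}$ are real. Let $O$ be the passive matrix with $O_+=Q^\tp$. Transposing the circuit for $Q$ gives a circuit $\tilde O$ with $\|\tilde O-O\|\le\eta$.

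Since $G^{-1}=\Omega^\tp G\Omega$, the real symmetric matrix $X=(G-G^{-1})/2$ has $X_+=0$ and $X_-=Z$. Moreover, $P=h(X)$ with $h(x)=\exp[\frac12\operatorname{arsinh}x]$. Define $\tilde X$ by $\tilde X_+=0$ and $\tilde X_-=\tilde Z$. Then $O\tilde XO^\tp=B\oplus(-B)$, so that
\begin{equation}
h(\tilde X)=O^\tp S_{\text{Sq}}(z)\,O,\qquad z_j=-\tfrac12\operatorname{arsinh}B_{jj}.
\end{equation}
We have $0<h'\le1$. Taking matrix elements between the eigenbases of $\tilde X$ and $X$ shows that $\|h(\tilde X)-h(X)\|_{\text F}\le\|\tilde X-X\|_{\text F}$. Therefore,
\begin{equation}
\|O^\tp S_{\text{Sq}}(z)\,O-P\|\le(2N)^{3/2}\kappa\eta\le\delta .
\label{eq:P}
\end{equation}
In particular, $e^{|z_j|}\le\kappa^{1/4}+\delta$, which implies Eq.~\eqref{eq:Squeezing2}.

\subsubsection{Assembling the circuit}
We set $\tilde S_{\text I,1}=\tilde O$ and $\tilde S_{\text I,2}=\tilde W\tilde O^\tp$, which obey Eq.~\eqref{eq:Cost2}. With $S_{\text{SD}}=WP$, Eqs.~\eqref{eq:W} and~\eqref{eq:P} give
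\begin{equation}
\begin{split}
&\|\tilde S_{\text{SD}}-S_{\text{SD}}\|\\
&\quad\le\big[4\kappa^{1/4}+(2N)^{3/2}\kappa+(6N)^6\kappa^{7/4}\big]\eta\\
&\quad\le2(6N)^6\kappa^{7/4}\eta=\delta/(3\kappa^{1/4}).
\end{split}
\end{equation}
Both matrices are symplectic, so their inverses differ by the same amount. Since $S_{\text{PS}}$ is orthogonal and $\|S_{\text{SD}}\|\le\kappa^{1/4}$, comparison with Eq.~\eqref{eq:Williamson} proves Eq.~\eqref{eq:Error2}.

Finally, we allow for degenerate frequencies. We replace $H$ by $H+\tau(\Xi\oplus\Xi)$, which has the same coupling rank. As $i\Omega(\Xi\oplus\Xi)$ has a simple spectrum, the discriminant argument makes the spectra of all $i\Omega H_v$ and $i\Omega H_v^0$ simple along a sequence $\tau\to0^+$. Along this sequence, we use the layout for the condition-number bound $2\kappa$. The beam splitter parameters, the $z_j$, and the $d_j$ are bounded and converge along a subsequence. Equation~\eqref{eq:Error2} passes to the limit for each fixed $t$, and so does Eq.~\eqref{eq:Squeezing2}, since the condition number is continuous in $\tau$.\hfill$\square$

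\subsection{Proof of Eq.~\eqref{eq:Lower}}
\label{app:Lower}
Let $A=H^\phi=H^\pi$. This matrix has a simple spectrum and sinusoidal eigenvectors $q_k$ with entries $|q_k(x)|^2\le2/N$. The evolution is passive, with $S(t)_+=e^{-iAt}$. Let $C=(\tilde S_{\text I})_+$ have columns $c_j$. As $M(t)_+$ is diagonal, Eq.~\eqref{eq:Error1} implies that $e^{-iAt}c_j$ lies within $1/2$ of a multiple of $c_j$. Thus, $|c_j^\dagger e^{-iAt}c_j|^2\ge3/4$ for all $t$. Averaging over time gives $\sum_k|q_k^\dagger c_j|^4\ge3/4$, so that $|q_k^\dagger c_j|^2\ge3/4$ for some $k$.

At most $\sqrt N$ sites have $|C_{xj}|^2>N^{-1/2}$. On these sites, $q_k$ has squared norm at most $2/\sqrt N\le1/8$. On the remaining sites, $c_j$ must therefore have norm at least $\sqrt{3/4}-\sqrt{1/8}>1/2$. Hence,
\begin{equation}
\Phi(C)=-\sum_{x,j}|C_{xj}|^2\log_2|C_{xj}|^2\ge\tfrac18N\log_2N .
\end{equation}
We now follow Ailon~\cite{Ailon2013}. A beam splitter on rows $x$ and $y$ preserves $w_j=|C_{xj}|^2+|C_{yj}|^2$ and changes the entropy of column $j$ by at most $w_j$. Since $\sum_jw_j=2$ and $\Phi(\mathds 1)=0$, we find $n_{\text{BS}}\ge\Phi(C)/2$. Each layer holds at most $N/2$ beam splitters, which gives the bound on the depth.\hfill$\square$

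\section{Coupling rank of the fractional Laplacian}
\label{app:LongRange}
On the infinite lattice, the coupling between sites at distance $m\ge1$ is a ratio of Gamma functions~\cite{OTA}. By Euler's Beta integral, it equals
\begin{equation}
-c\int_0^1\mathrm dx\;x^{m-1-\alpha/2}(1-x)^\alpha ,
\end{equation}
where $c>0$ for $0<\alpha<2$. Summing over periodic images gives $H^\phi_{jj'}=-g(m)-g(N-m)$ for $m=|j-j'|\ge1$, with
\begin{equation}
g(m)=c\int_0^1\mathrm dx\;x^{m-1}\,\frac{x^{-\alpha/2}(1-x)^\alpha}{1-x^N}.
\end{equation}
These are moments of a finite positive measure. For every $s\ge1$, the Hankel matrix with entries $g(s+i+j)$, $0\le i,j<N$, is therefore positive semi-definite. Its norm is at most its trace, which is at most $Ng(1)\le N\|H\|$. Up to a sign and reversals of the index order, the block of $H^\phi$ between the halves of any cell is a sum of two submatrices of such matrices.

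A real positive semi-definite $N\times N$ Hankel matrix can be approximated to relative precision $\eta'$ with rank $\bigO(\log N\log(1/\eta'))$~\cite{BT2017}. We truncate the blocks of all cells with $\eta'=\eta/(2N^2)$ and mirror them across the diagonal. This yields a symmetric $H'$ with $\|H'-H\|\le\eta\|H\|$ and coupling rank $\bigO(\log N\log(N/\eta))$. Its blocks commute because $H^\pi\propto\mathds 1$. For $\eta\le1/(2\kappa)$, it is positive definite with condition number at most $3\kappa$. Duhamel's formula then gives
\begin{equation}
\|e^{\Omega H't}-e^{\Omega Ht}\|\le\sqrt3\,\kappa\,\eta\,|t|\,\|H\| .
\end{equation}
Choosing $\eta=\delta/[2\kappa(1+t_{\max}\|H\|)]$ proves Eq.~\eqref{eq:LongRange}.

\end{document}
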